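\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bP}{\boldsymbol{\Psi}}

\begin{document}

\title{On the Modularity of Homological Blocks with Line Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homological blocks of negative definite plumbed 3-manifolds with Wilson lines along the plumbing link. We show that, for every such manifold, they span the same space as the top rows of a matrix-valued holomorphic quantum modular form for the full modular group. For Seifert manifolds with three singular fibers we prove that they always span a subrepresentation of a Weil representation, and we determine its constituents prime by prime. This settles the Modularity Conjecture of Cheng, Coman, Kucharski, Passaro and Sgroi in the negative. Its prediction for negative definite plumbings holds when the orders of the fibers are pairwise coprime, but it fails already for a spherical space form.
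\end{abstract}

\maketitle

\section{Introduction}

The Witten--Reshetikhin--Turaev invariant~\cite{W,RT} is defined at roots of unity, but it is often the boundary value of a $q$-series. Lawrence and Zagier~\cite{LZ} found that for the Poincar\'e sphere this series is a false theta function, that is, the Eichler integral of a theta series of weight $3/2$. The same is true for the Brieskorn spheres~\cite{H}. The modular group moves the series inside a vector of false theta functions, of which the invariant sees only one component.

Gukov, Pei, Putrov and Vafa~\cite{GPPV} later attached $q$-series, the homological blocks, to every negative definite plumbed manifold. For Seifert manifolds with three singular fibers these are again false theta functions~\cite{CCFGH,BMM}, and again some components are missing. Cheng, Coman, Kucharski, Passaro and Sgroi~\cite{CCKPS} proposed that line defects supply the missing components.

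We recall their definition. Let $\Gamma$ be a plumbing tree with vertex set $V$ and linking matrix $-B$, where $B$ is positive definite, and put $d_v=\deg v-2$. For $b\in\Z^V/2B\Z^V$ and colors $\nu\in\Z_{\geq0}^V$ the block with defects is
\begin{equation}\label{block}
\widehat Z_{b,\nu}(\tau)=\mathrm{v.p.}\oint_{|z_v|=1}\prod_{v\in V}\frac{\mathrm{d}z_v}{2\pi\I z_v}\,
\frac{z_v^{\nu_v+1}-z_v^{-\nu_v-1}}{(z_v-z_v^{-1})^{d_v+1}}\;
\sum_{n\in b}q^{\frac14 n\cdot B^{-1}n}z^n .
\end{equation}
Compared with Ref.~\cite{CCKPS} we have dropped an overall power of $q$ and the symmetrization in $\pm b$, and we have shifted $b$ by $\nu$. None of this affects the spans considered below.

Two predictions are made in Ref.~\cite{CCKPS}. The general one is that the blocks with defects form a vector-valued quantum modular form, of higher depth, for the full modular group. Park~\cite{P} has recast this as an extension to a matrix-valued holomorphic quantum modular form in the sense of Ref.~\cite{GZ}, for defects along arbitrary links, and has verified it for $\pm\Sigma(2,3,7)$. The precise one is the \emph{Modularity Conjecture}. It says that for three singular fibers, up to powers of $q$ and polynomials, the blocks span one of the Weil representations $\Theta^{m+K}$ or $\Theta^{m+K,\mathrm{irr}}$ recalled in Section~\ref{sec:pre}. It was proved in Ref.~\cite{CCKPS} for the negative Brieskorn spheres and checked in a list of further examples.

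Individual false theta functions are by now well understood. Their modular behavior was obtained by Bringmann and Nazaroglu~\cite{BN}, in higher depth by Bringmann, Kaszian, Milas and Nazaroglu~\cite{BKMN}, and in a form which covers the blocks of plumbed manifolds by Murakami~\cite{M}. The transformation of a block involves many other false theta functions. The question left open is whether the defects produce exactly a system of them which closes under the modular group, and which system it is.

In this article we treat both predictions. We first prove the general one, in matrix form, for all negative definite plumbed manifolds and the defects~\eqref{block} (Theorem~\ref{thm:main}). We then compute the representation for every negative definite plumbing with three legs (Theorems~\ref{thm:weil} and~\ref{thm:rule}). It has the conjectured form when the orders of the fibers are pairwise coprime, but not in general. One counterexample is the $E_7$ plumbing with its central weight changed from $-2$ to $-4$.

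Section~\ref{sec:pre} fixes notation for lattices and Weil representations. Section~\ref{sec:false} gives the transformation law of false theta functions in the form we need. In Section~\ref{sec:plumbed} we identify the span of the blocks and prove its quantum modularity. Section~\ref{sec:Seifert} treats the Seifert manifolds, and Section~\ref{sec:end} summarizes the results and their limits.

\section{Preliminaries}\label{sec:pre}

We write $\e(x)=\exp(2\pi\I x)$ and $q^x=\e(x\tau)$ for $\tau$ in the upper half plane $\mathbb H$. Let $\mathcal R=\bigcup_{k\ge1}\C(q^{1/k})$, and let $\mathcal Z(\Gamma)$ be the $\mathcal R$-span of all the series~\eqref{block}.

A vertex of degree at least $3$ is a \emph{node}, and $\mathcal N$ is the set of nodes. We assume that $\mathcal N\neq\emptyset$, which excludes only linear graphs, and that \emph{no two nodes are adjacent}. Blowing up edges achieves the latter without changing the manifold or the definiteness of $B$.

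Give $\R^V$, with basis $u_v$ and coordinates $x_v$, the inner product $\ip{u_v}{u_w}=2B_{vw}$. Extend it bilinearly to $\C^V$, and put $Q(x)=\frac12\ip xx$. For $J\subset\mathcal N$ we set
\begin{equation*}
V_J=V\setminus J,\qquad \Lambda_J=\Z^{V_J},\qquad D_J=\Lambda_J^*/\Lambda_J ,
\end{equation*}
where the dual lattice is taken in $\R^{V_J}$. Let $\pi_J$ be the orthogonal projection onto $\C^{V_J}$. The numbers $n_v=\ip{\lambda}{u_v}$ identify $D_\emptyset$ with $\Z^V/2B\Z^V$, and $Q(\lambda)=\frac14n\cdot B^{-1}n$.

Let $G_J$ be the group of sign changes $u_v\mapsto g_vu_v$ $(v\in V_J)$ for which $g_v=\pm1$ is constant on each component of $\Gamma\setminus J$. It acts by isometries of $\Lambda_J$ and has the character
\begin{equation*}
\chi_J(g)=\prod_{v\in V_J}g_v^{d_v}.
\end{equation*}
For $I\subset J$, an element of $G_I$ commutes with $\pi_J$ on $\C^{V_I}$ and restricts to an element of $G_J$.

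For $\gamma\in\mathrm{Mp}_2(\Z)$ with lower row $(c,d)$, and a function $\varphi$ on a subspace of $\C^V$, put
\begin{equation*}
\bigl(H_\gamma(\tau)\varphi\bigr)(x)=\e\bigl(c(c\tau+d)Q(x)\bigr)\,\varphi\bigl((c\tau+d)x\bigr).
\end{equation*}
We have $H_{\gamma\gamma'}(\tau)=H_\gamma(\gamma'\tau)H_{\gamma'}(\tau)$. The vector $\theta_J(\tau,x)$ with components $\sum_{\lambda\in\mu}q^{Q(\lambda)}\e(\ip\lambda x)$, $\mu\in D_J$, obeys the classical law
\begin{equation}\label{theta}
\theta_J(\gamma\tau,\cdot)=(c\tau+d)^{|V_J|/2}\,\rho_J(\gamma)\,H_\gamma(\tau)\,\theta_J(\tau,\cdot).
\end{equation}
Here $\rho_J$ is the Weil representation of $D_J$, and it commutes with $G_J$. We write $S:\tau\mapsto-1/\tau$ and $T:\tau\mapsto\tau+1$ for the generators, with principal square roots.

In rank one, $\Theta_m$ denotes the space of functions on $\Z/2m$. The group acts on it through multiplication by $\e(r^2/4m)$ and the finite Fourier transform. To $f\in\Theta_m$ we attach the Eichler integral
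\begin{equation*}
\widetilde\theta[f]=\sum_{r\in\Z}\sgn(r)\,f(r)\,q^{r^2/4m},
\end{equation*}
which depends only on the odd part of $f$.

For $d^2\mid m$ we embed $\Theta_{m/d^2}$ in $\Theta_m$ by sending $f$ to the function $f(r/d)$ supported on the multiples of $d$. This does not change $\widetilde\theta[f]$. The \emph{new part} of $\Theta_m$ is the orthogonal complement of these subspaces with $d>1$.

An exact divisor $n$ of $m$ acts on $\Theta_m$ through the unit $a_n$ with $a_n\equiv-1\bmod 2n$ and $a_n\equiv1\bmod 2m/n$. Let $\alpha=(\alpha_\ell)$, $\alpha_\ell\in\mathbb F_2$, be indexed by the primes and supported on those dividing $m$. We denote by $[m,\alpha]$ the subspace of the new part on which each $a_n$ acts as $\prod_{\ell\mid n}(-1)^{\alpha_\ell}$, and we call $m$ its \emph{level}. Skoruppa~\cite[Satz~1.8]{S} proved that
\begin{equation}\label{Sk}
\Theta_m=\bigoplus_{d^2\mid m}\ \bigoplus_\alpha\ [m/d^2,\alpha]
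\end{equation}
is a decomposition into pairwise inequivalent irreducible representations. A summand consists of odd functions exactly when $\sum_\ell\alpha_\ell=1$.

For a group $K$ of exact divisors, $\Theta^{m+K}$ is the space of odd functions fixed by all $a_n$ with $n\in K$. Its new part is $\Theta^{m+K,\mathrm{irr}}$. Membership of a summand in $\Theta^{m+K}$ depends only on $\alpha$, so that
\begin{equation}\label{full}
[m',\alpha]\subset\Theta^{m+K}\ \Longrightarrow\ [m/d^2,\alpha]\subset\Theta^{m+K}\quad\text{whenever the latter summand is defined.}
\end{equation}

We also need an identity for signs. It is a form of the combinatorial lemma of Langlands, and similar identities govern generalized error functions~\cite{N}.

\begin{lemma}\label{lem:sign}
Let $\emptyset\ne Z\subset\mathcal N$ and $w\in\R^V$. If none of the signs below is zero, then
\begin{equation*}
\sum_{L\subset Z}\ \prod_{v\in L}\sgn\ip{w-\pi_Lw}{u_v}\prod_{v\in Z\setminus L}\bigl(-\sgn(\pi_Lw)_v\bigr)=0 .
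\end{equation*}
\end{lemma}

\begin{proof}
For $\sigma\in\{\pm1\}^Z$ the cone $\{x:\sigma_vx_v\ge0 \text{ for } v\in Z\}$ has a unique point nearest to $w$. Hence exactly one $L\subset Z$ satisfies $\sigma_v\ip{w-\pi_Lw}{u_v}<0$ for $v\in L$ and $\sigma_v(\pi_Lw)_v>0$ for $v\in Z\setminus L$. Conversely each $L$ arises from exactly one $\sigma$, and its term equals $(-1)^{|Z|}\prod_v\sigma_v$. The sum of these over all $\sigma$ is zero.
\end{proof}

\section{False Theta Functions}\label{sec:false}

Let $I\subset J\subset\mathcal N$, and let $\eta$ be a standard Gaussian vector in the orthogonal complement of $\R^{V_J}$ in $\R^{V_I}$. For $y$ in this complement we put
\begin{equation*}
s^{IJ}(y)=\mathbb E\lim_{\varepsilon\searrow0}\prod_{v\in J\setminus I}\sgn\ip{y+\varepsilon\eta}{u_v}.
\end{equation*}
The expectation only fixes the values on the walls. The covariances of the $\ip\eta{u_v}$ are $\ip{u_v-\pi_Ju_v}{u_w-\pi_Ju_w}$. Therefore, for $I\subset L\subset J$,
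\begin{equation}\label{law}
\text{the law of }\bigl(\ip\eta{u_v}\bigr)_{v\in J\setminus L}\text{ is independent of $I$ and invariant under the signs of $G_L$.}
\end{equation}

For $\beta\in D_I$, $\mu\in D_J$ and $x\in\C^{V_I}$ we define
\begin{equation}\label{deff}
f^{IJ}_{\beta\mu}(\tau,x)=\sum_{\substack{\lambda\in\beta/\Lambda_J\\ \pi_J\lambda\in\mu}}s^{IJ}(\lambda-\pi_J\lambda)\,q^{Q(\lambda-\pi_J\lambda)}\,\e\bigl(\ip{\lambda-\pi_J\lambda}{x}\bigr).
\end{equation}
A $D_I\times D_J$ matrix $k(x)$ of entire functions on $\C^{V_I}$ is called a \emph{kernel of type $(I,J)$} if
\begin{equation}\label{kernel}
k_{g\beta,g\mu}(gx)=\Bigl(\prod_{v\in J\setminus I}g_v\Bigr)k_{\beta\mu}(x)\qquad(g\in G_I).
\end{equation}
By~\eqref{law} the matrix $f^{IJ}(\tau,\cdot)$ is such a kernel. The matrix $f^{II}$ is the identity.

Transformation laws of the following kind appear in Refs.~\cite{BKMN,M}. We give a proof because we need the symmetry~\eqref{kernel} of the error terms and their independence of $I$. It rests on a rotation of contours, as in Ref.~\cite{LR}.

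\begin{prop}\label{prop:S}
For $L\subset J\subset\mathcal N$ there are kernels $\mathsf n^{LJ}(\tau,\cdot)$ of type $(L,J)$, holomorphic for $\tau\in\C\setminus\R_{\le0}$ and with $\mathsf n^{JJ}=1$, such that for all $I\subset J$ and $\tau\in\mathbb H$
\begin{equation}\label{Slaw}
f^{IJ}(-1/\tau,x)=\sum_{I\subset L\subset J}\tau^{|L\setminus I|/2}\,\e\bigl(\tau Q(x-\pi_Lx)\bigr)\,\rho_I(S)\,f^{IL}(\tau,\tau x)\,\rho_L(S)^{-1}\,\mathsf n^{LJ}(\tau,\pi_Lx).
\end{equation}
\end{prop}

\begin{proof}
We take $I=\emptyset$. For general $I$ the same argument applies with $V_I$ in place of $V$, and by~\eqref{law} it yields the same kernels. Write $x^\perp=x-\pi_Jx$. Fix an integer $h\ge1$ with $h\Lambda_L^*\subset\Lambda_L$ for all $L$. For $\lambda\in\Lambda_\emptyset^*$ the numbers $(\pi_L\lambda)_v$ and $\ip{\lambda-\pi_L\lambda}{u_v}$ then lie in $h^{-1}\Z$.

\emph{Step 1: an integral representation.}
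Let $\vartheta(\tau,x)$ be the matrix~\eqref{deff} without the factor $s^{\emptyset J}$. Then $\theta_\emptyset(\tau,x)=\vartheta(\tau,x)\,\theta_J(\tau,\pi_Jx)$. The components of $\theta_J(\tau,\cdot)$ are linearly independent, so~\eqref{theta} gives
\begin{equation*}
\vartheta(-1/\tau,x)=\tau^{|J|/2}\,\e\bigl(\tau Q(x^\perp)\bigr)\,\rho_\emptyset(S)\,\vartheta(\tau,\tau x)\,\rho_J(S)^{-1}.
\end{equation*}
For $\varsigma=\pm1$ let $\kappa_\varsigma(t)=h^{-1}\bigl(\varsigma-\I\cot(\pi t/h)\bigr)$, taken as a principal value. Its residue at each point of $h\Z$ is $1/\pi\I$. For $y\in h^{-1}\Z$ the integral of $\kappa_\varsigma(t)\,\e(yt)$ over a period is $\sgn y$ if $y\neq0$, and $\varsigma$ if $y=0$.

Put $\kappa_v=\kappa_\varsigma$ with $\varsigma=\sgn\ip\eta{u_v}$. Then $f^{\emptyset J}(\tau,x)$ is the expectation of the integral of $\vartheta(\tau,x+t)\prod_v\kappa_v(t_v)$ over $(\R/h\Z)^J$. Unfolding this integral at $-1/\tau$, we get
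\begin{gather*}
f^{\emptyset J}(-1/\tau,x)=\tau^{|J|/2}\rho_\emptyset(S)\,\mathsf g\,\rho_J(S)^{-1},\\
\mathsf g_{\beta\mu}=\mathbb E\sum_{\substack{\lambda\in\beta/(\Lambda_J+h\Z^J)\\ \pi_J\lambda\in\mu}}\Bigl(\bigotimes_{v\in J}\kappa_v\Bigr)[\Phi_\lambda],\qquad
\Phi_\lambda(t)=\e\bigl(\tau Q((\lambda+x+t)^\perp)\bigr).
\end{gather*}
Here $\Phi_\lambda$ is a Gaussian on $\R^J$, and the sum is finite.

\emph{Step 2: separating the poles.}
For real $c\notin h\Z$ set $\kappa_v^c=\kappa_v-\sum_{n\in h\Z}\sgn(n-c)\,\delta_n$. For generic $w\in\R^V$ we claim that
\begin{equation}\label{split}
\bigotimes_{v\in J}\kappa_v=\sum_{L\subset J}\sum_{n\in h\Z^L}\ \prod_{v\in L}\sgn\ip{w+n-\pi_L(w+n)}{u_v}\;\delta_n\otimes\bigotimes_{v\in J\setminus L}\kappa_v^{-(\pi_L(w+n))_v}.
\end{equation}
Expand the right hand side. For $\emptyset\ne Z\subset J$ and $n'\in h\Z^Z$, the coefficient of $\delta_{n'}\otimes\bigotimes_{v\in J\setminus Z}\kappa_v$ is the sum of Lemma~\ref{lem:sign} at $w+n'$, hence zero. This proves~\eqref{split}. All sums converge absolutely when applied to a Gaussian.

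We use~\eqref{split} with $w=\lambda+\varepsilon\eta'$, where $\eta'$ is a standard Gaussian vector of $\R^V$ independent of $\eta$. We let $\varepsilon\searrow0$ and average over $\eta'$. The sum over $n$ is absorbed by replacing $\lambda+n$ with $\lambda$. For $t\in\R^{J\setminus L}$ and $z=\lambda+x$ we have the orthogonal decomposition
\begin{equation*}
(z+t)^\perp=(z-\pi_Lz)+(\pi_Lz+t)^\perp .
\end{equation*}
Since $\eta'-\pi_L\eta'$ and $\pi_L\eta'$ are independent, the expectation factorizes, and
\begin{equation*}
\mathsf g_{\beta\mu}=\sum_{L\subset J}\ \sum_{\substack{\lambda\in\beta/(\Lambda_J+h\Z^{J\setminus L})\\ \pi_J\lambda\in\mu}}s^{\emptyset L}(\lambda-\pi_L\lambda)\,\e\bigl(\tau Q(z-\pi_Lz)\bigr)\,M(\pi_L\lambda,\pi_Lx).
\end{equation*}
Here, for $k\in\Lambda_L^*$ and $x'\in\C^{V_L}$,
\begin{equation}\label{Mordell}
M(k,x')=\mathbb E\lim_{\varepsilon\searrow0}\Bigl(\bigotimes_{v\in J\setminus L}\kappa_v^{-(k+\varepsilon\pi_L\eta')_v}\Bigr)\Bigl[t\mapsto\e\bigl(\tau Q((k+x'+t)^\perp)\bigr)\Bigr].
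\end{equation}
This depends on $k$ only modulo $\Lambda_J+h\Z^{J\setminus L}$. For $\mu'\in D_L$ let $\mathsf m_{\mu'\mu}(x')$ be the finite sum of $M(k,x')$ over those classes $k$ in $\mu'$ with $\pi_Jk\in\mu$. Grouping the $\lambda$ modulo $\Lambda_L$, we find
\begin{equation*}
\mathsf g=\sum_L\e\bigl(\tau Q(x-\pi_Lx)\bigr)\,f^{\emptyset L}(\tau,\tau x)\,\mathsf m(\pi_Lx).
\end{equation*}
This is~\eqref{Slaw} with $\mathsf n^{LJ}=\tau^{|J\setminus L|/2}\rho_L(S)\,\mathsf m\,\rho_J(S)^{-1}$.

\emph{Step 3: symmetry and continuation.}
We have $\kappa^c_\varsigma(-t)=-\kappa^{-c}_{-\varsigma}(t)$. For $g\in G_L$, substitute $t_v\mapsto g_vt_v$ in~\eqref{Mordell} and use~\eqref{law} and the invariance of the law of $\pi_L\eta'$. This gives $M(gk,gx')=\prod_{v\in J\setminus L}g_v\cdot M(k,x')$. Hence $\mathsf n^{LJ}$ satisfies~\eqref{kernel}.

The distribution $\kappa_v^c$ is integration against $\kappa_v$ along a path which passes below the poles to the left of $c$ and above the poles to its right. For $\tau\in\mathbb H$ and small $\phi>0$ the Gaussian decays in the intervening sectors, so we may move each path to the line $c+\exp(\I\phi)\R$. Thus $M$ is a finite linear combination of integrals over products of such lines, on which the $\kappa_v$ are bounded.

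These integrals converge whenever $0<\phi<\pi$ and $0<\arg\tau+2\phi<\pi$. By Cauchy's theorem they are locally independent of $\phi$. The allowed $\phi$ form a nonempty interval for every $|\arg\tau|<\pi$. So $M$ is holomorphic in $\tau\in\C\setminus\R_{\le0}$ and entire in $x'$.
\end{proof}

\section{Homological Blocks for the Plumbed Manifolds}\label{sec:plumbed}

\subsection{The matrix}

For a node $v$ let $A_v$ be the set of integers $0\le a\le d_v-1$ with $a\equiv d_v-1\bmod2$. Let $\mathcal D_J$ be the span of the functionals
\begin{equation*}
\partial^a=\prod_{v\in J}\partial_{\xi_v}^{a_v}\Big|_{\xi=0},\qquad a_v\in A_v,
\end{equation*}
on functions of $\xi\in\C^J$. Put
\begin{equation*}
X_J=\{x\in\C^{V_J}:\ip x{u_v}=0\text{ for all }v\in\mathcal N\setminus J\}.
\end{equation*}
Let $\mathcal O_J$ be the space of holomorphic germs $\varphi=(\varphi_\mu)_{\mu\in D_J}$ at $0\in X_J$ with $\varphi_{g\mu}(gx)=\chi_J(g)\varphi_\mu(x)$ for $g\in G_J$. We define $\mathcal S_J$ as the quotient of $\mathcal D_J\otimes\mathcal O_J$ by the elements $\partial^a\otimes\varphi$ in which $\varphi$ vanishes to order greater than $|a|$. The space $\mathcal S=\bigoplus_{J\subset\mathcal N}\mathcal S_J$ is finite dimensional, and $\mathcal S_\emptyset$ consists of the even functions on $D_\emptyset$.

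Distinct nodes are orthogonal. So for $I\subset J$, $x\in X_I$ and $\zeta\in\C^{J\setminus I}$ we have
\begin{equation}\label{orth}
\pi_J(x+\zeta)\in X_J,\qquad Q(x+\zeta)=Q(x)+Q(\zeta),\qquad Q(\zeta)=\sum_vB_{vv}\zeta_v^2 .
\end{equation}
A kernel $k$ of type $(I,J)$ defines a map $[k]:\mathcal S_J\to\mathcal S_I$. For $\delta'\in\mathcal D_I$ and $\delta''\in\mathcal D_{J\setminus I}$ it is given by
\begin{equation*}
[k](\delta'\otimes\delta''\otimes\varphi)=\delta'\otimes\varphi',\qquad
\varphi'(x)=\delta''_\zeta\bigl(k(x+\zeta)\,\varphi(\pi_J(x+\zeta))\bigr).
\end{equation*}
Indeed $\varphi'\in\mathcal O_I$, by~\eqref{kernel} and $a_v+1\equiv d_v\bmod 2$.

We let $\bP(\tau)\in\mathrm{GL}(\mathcal S)$ be the unipotent matrix whose $(I,J)$ block is $[f^{IJ}(\tau,\cdot)]$ for $I\subset J$, and zero otherwise. The \emph{top rows} of $\bP$ are those with $I=\emptyset$. Finally we set
\begin{equation}\label{j}
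j_\gamma(\tau)(\delta\otimes\varphi)=\bigl(\delta\circ H_\gamma(\tau)^{-1}\bigr)\otimes(c\tau+d)^{-|J|/2}\rho_J(\gamma)H_\gamma(\tau)\varphi\qquad\text{on }\mathcal S_J.
\end{equation}
By~\eqref{orth}, composition with $H_\gamma^{-1}$ lowers each $a_v$ by even integers, so this is well defined. It is a block diagonal factor of automorphy whose entries are Laurent polynomials in $(c\tau+d)^{1/2}$. When all nodes are trivalent it is simply $(c\tau+d)^{-|J|/2}\rho_J(\gamma)$.

\subsection{The span of the blocks}

\begin{prop}\label{prop:span}
The entries of the top rows of $\bP(\tau)$ span $\mathcal Z(\Gamma)$ over $\mathcal R$.
\end{prop}

\begin{proof}
\emph{Step 1.}
As $\nu_v$ varies, the factor at $v$ in~\eqref{block} spans $(z-z^{-1})^{-d_v}\C[z+z^{-1}]$. By partial fractions this space is spanned by the Laurent polynomials of parity $(-1)^{d_v}$ under $z\mapsto z^{-1}$ and, if $v$ is a node, by the functions $(z\partial_z)^a\frac{1\pm z}{1\mp z}$ with $a\in A_v$. The principal value expansion of the latter is $\sum_n\sgn(n)n^a(\pm z)^n$, and $n_v$ is constant modulo $2$ on $b$. Hence $\mathcal Z(\Gamma)$ is spanned by the series
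\begin{equation}\label{prod}
\sum_{\lambda\in b}q^{Q(\lambda)}\prod_{v\in V}w_v(n_v),\qquad n_v=\ip\lambda{u_v},
\end{equation}
where each $w_v$ either has finite support and parity $(-1)^{d_v}$, or is $\sgn(n)n^{a_v}$ with $v$ a node and $a_v\in A_v$.

Fix $J$, $b$ and $(a_v)_{v\in J}$. For a finitely supported $\psi:\Lambda_J^*\to\mathcal R$ with $\psi(gk)=\chi_J(g)\psi(k)$, put
\begin{equation*}
U[\psi]=\sum_{\lambda\in b}q^{Q(\lambda)}\,\psi(\pi_J\lambda)\prod_{v\in J}\sgn(n_v)\,n_v^{a_v}.
\end{equation*}
Let $U^\natural[\psi]$ be the same series with $s^{\emptyset J}(\lambda-\pi_J\lambda)$ in place of $\prod_{v\in J}\sgn(n_v)$. Let $\mathcal W_J$ and $\mathcal W_J^\natural$ be the $\mathcal R$-spans of these series as $b,a,\psi$ vary, and put $\mathcal W=\sum_J\mathcal W_J$. By~\eqref{prod} we have $\mathcal Z(\Gamma)\subset\mathcal W$.

\emph{Step 2.}
From~\eqref{deff} we have
\begin{equation}\label{jets}
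\begin{gathered}
U^\natural[\psi]=(2\pi\I)^{-|a|}\,\partial^a_\xi\sum_\mu f^{\emptyset J}_{b\mu}(\tau,\xi)\,\varphi_\mu(\pi_J\xi),\\
\varphi_\mu(x)=\sum_{k\in\mu}\psi(k)\,q^{Q(k)}\,\e(\ip kx).
\end{gathered}
\end{equation}
Each coset $\mu$ is Zariski dense, so its exponentials span all jets of any given order. Averaging over $G_J$, we obtain all jets of elements of $\mathcal O_J$. Thus $\mathcal W_J^\natural$ is the $\mathcal R$-span of the entries of the $(\emptyset,J)$ block of $\bP$.

\emph{Step 3.}
We claim that
\begin{equation}\label{lower}
U^\natural[\psi]-U[\psi]\in\sum_{I\subsetneq J}\mathcal W_I .
\end{equation}
For $v\in J$ write
\begin{equation*}
\lim_{\varepsilon\searrow0}\sgn\bigl(n_v-\ip{\pi_J\lambda}{u_v}+\varepsilon\ip\eta{u_v}\bigr)=\sgn(n_v)+r_v .
\end{equation*}
Then $r_v=0$ for $|n_v|>|\ip{\pi_J\lambda}{u_v}|$. Expand the product over $v\in J$. The term which keeps $\sgn(n_v)$ exactly for $v\in I$ has the form $U[\psi']$ for the set $I$, with
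\begin{equation*}
\psi'=\psi(\pi_J\lambda)\ \mathbb E\prod_{v\in J\setminus I}r_v\,n_v^{a_v}.
\end{equation*}
This is a finitely supported function of $\pi_I\lambda$. By~\eqref{law}, an element $g\in G_I$ multiplies it by $\chi_J(g)\prod_{v\in J\setminus I}g_v^{a_v+1}=\chi_I(g)$. This proves~\eqref{lower}, and by induction $\mathcal W=\sum_J\mathcal W_J^\natural$.

\emph{Step 4.}
It remains to prove $\mathcal W_J\subset\mathcal Z(\Gamma)$. We may assume this for all proper subsets of $J$. For $k\in\Lambda_J^*$ put
\begin{equation*}
u(k)=q^{-Q(k)}\,U^\natural\Bigl[\sum_{g\in G_J}\chi_J(g)\,\delta_{gk}\Bigr].
\end{equation*}
By~\eqref{lower} it suffices to show that $u(k)\in\mathcal Z(\Gamma)$. By~\eqref{jets}, $u$ is a polynomial on each coset of $\Lambda_J$.

For $\sigma\in\{\pm1\}^{V_J}$ define $\sigma k$ by $\ip{\sigma k}{u_v}=\sigma_v\ip k{u_v}$. If $\psi=\sum_\sigma\bigl(\prod_v\sigma_v^{d_v}\bigr)\delta_{\sigma k}$, then $U[\psi]$ has the form~\eqref{prod}. By~\eqref{lower} and the induction hypothesis,
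\begin{equation}\label{sep}
\sum_{\sigma\bmod G_J}\Bigl(\prod_v\sigma_v^{d_v}\Bigr)\,q^{Q(\sigma k)}\,u(\sigma k)\in\mathcal Z(\Gamma).
\end{equation}
The quadratic forms $k\mapsto Q(\sigma k)$ in this sum are pairwise distinct. Indeed, let $B'$ be the restriction of $B$ to $V_J$. The equality $\sigma B'^{-1}\sigma=\sigma'B'^{-1}\sigma'$ means $\sigma B'\sigma=\sigma'B'\sigma'$. This says that $\sigma\sigma'$ is constant along the edges of $\Gamma\setminus J$, that is, $\sigma\sigma'\in G_J$.

Apply to~\eqref{sep} an $\mathcal R$-linear functional on $\mathcal W$ which vanishes on $\mathcal Z(\Gamma)$. Let $k$ run over a coset of $h\Lambda_J^*$, so that each $\sigma k$ stays in one coset of $\Lambda_J$. After clearing denominators we obtain
\begin{equation*}
\sum_\sigma q^{Q(\sigma k)}\,p_\sigma(k)=0,
\end{equation*}
where the $p_\sigma$ are polynomials in $k$ and in a fixed root of $q$. Let $C$ bound their degrees in $q$. The values $Q(\sigma k)$ lie in a discrete subgroup of $\mathbb Q$. So for $k$ outside finitely many hypersurfaces they differ pairwise by more than $C$. For such $k$ the terms involve disjoint sets of powers of $q$, and every $p_\sigma(k)$ is zero. These $k$ are Zariski dense, so every $p_\sigma$ vanishes identically. Hence the functional kills $u(k)$ for all $k$, and $u(k)\in\mathcal Z(\Gamma)$.
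\end{proof}

\subsection{Quantum modularity}

For $c\ne0$ we use the cut plane $\C_\gamma=\C\setminus\{\tau\in\R:c\tau+d\le0\}$.

\begin{theorem}\label{thm:main}
The matrix $\bP$, whose top rows span $\mathcal Z(\Gamma)$, is a holomorphic quantum modular form. That is, for every $\gamma\in\mathrm{Mp}_2(\Z)$ the cocycle
\begin{equation*}
W_\gamma(\tau)=\bP(\tau)^{-1}\,j_\gamma(\tau)^{-1}\,\bP(\gamma\tau)
\end{equation*}
extends from $\mathbb H$ to a holomorphic map $\C_\gamma\to\mathrm{GL}(\mathcal S)$ if $c\neq0$, and $W_T$ is constant.
\end{theorem}

\begin{proof}
Since $Q(\lambda-\pi_J\lambda)=Q(\lambda)-Q(\pi_J\lambda)$, we have $\bP(\tau+1)=j_T\bP(\tau)j_T^{-1}$. So $W_T=j_T^{-1}$ is constant.

Next take $\gamma=S$, and write the term $L$ of~\eqref{Slaw} as $k^{IL}(x)\,\mathsf n^{LJ}(\pi_Lx)$. The kernel $k^{IL}$ depends only on $x-\pi_Lx$. Hence this term induces the composite map $[k^{IL}]\,[\mathsf n^{LJ}]$.

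For $\varphi\in\mathcal O_L$, $x\in X_I$ and $\zeta\in\C^{L\setminus I}$, equation~\eqref{orth} gives
\begin{multline*}
k^{IL}(x+\zeta)\ \tau^{-|L|/2}\rho_L(S)\,(H_S\varphi)\bigl(\pi_L(x+\zeta)\bigr)\\
=\tau^{-|I|/2}\rho_I(S)\,\e(\tau Q(x))\,\e(\tau Q(\zeta))\,f^{IL}(\tau,\tau x+\tau\zeta)\,\varphi\bigl(\pi_L(\tau x+\tau\zeta)\bigr).
\end{multline*}
The right hand side is obtained from $\tau^{-|I|/2}\rho_I(S)f^{IL}(\tau,x+\zeta)\varphi(\pi_L(x+\zeta))$ by applying $H_S$ in both $x$ and $\zeta$. The operator in $\zeta$ cancels against the $H_S^{-1}$ in~\eqref{j}. Thus $[k^{IL}]\,j_S=j_S\,[f^{IL}]$.

Let $\mathsf N(\tau)$ be the unipotent matrix with blocks $[\mathsf n^{LJ}]$. We have shown that
\begin{equation*}
\bP(-1/\tau)=j_S(\tau)\,\bP(\tau)\,j_S(\tau)^{-1}\,\mathsf N(\tau).
\end{equation*}
Hence $W_S=j_S^{-1}\mathsf N$, which is holomorphic and invertible on $\C\setminus\R_{\le0}$.

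For general $\gamma$ we use $W_{\gamma\gamma'}(\tau)=W_{\gamma'}(\tau)W_\gamma(\gamma'\tau)$. The two lifts of a matrix to $\mathrm{Mp}_2(\Z)$ give cocycles which differ only by the scalar $(-1)^{|V|}$.

If $c>0$, write $\gamma=T^nS\gamma'$, where $\gamma'$ has rows $(c,d)$ and $(c',d')$ with $0\le c'<c$. If $c'=0$, then $\gamma'$ is a power of $T$. For real $\tau$ with $c\tau+d>0$ we have
\begin{equation*}
c(c'\tau+d')=c'(c\tau+d)+1>0,
\end{equation*}
and so $\gamma'\tau>0$. Thus $\gamma'$ maps $\C_\gamma$ into $\C\setminus\R_{\le0}$, and $\C_\gamma\subset\C_{\gamma'}$ when $c'>0$. The claim follows by induction on $c$.

If $c<0$, use $W_\gamma(\tau)=W_{\gamma^{-1}}(\gamma\tau)^{-1}$ and $\gamma(\C_\gamma)=\C_{\gamma^{-1}}$.
\end{proof}

\begin{coro}
The space $\mathcal Z(\Gamma)$ is finite dimensional over $\mathcal R$. It is spanned by the entries of a matrix $\mathbf Z(\tau)$ which satisfies
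\begin{equation*}
\mathbf Z(\gamma\tau)=\rho_\emptyset(\gamma)\,\mathbf Z(\tau)\,W_\gamma(\tau),
\end{equation*}
where $W_\gamma$ is holomorphic on $\C_\gamma$ and block triangular with respect to inclusion of sets of nodes.
\end{coro}

\begin{proof}
Take for $\mathbf Z$ the top rows of $\bP$.
\end{proof}

\section{Weil Representations for the Seifert Manifolds}\label{sec:Seifert}

Let $Y=M\bigl(b_0;\frac{\omega_1}{p_1},\frac{\omega_2}{p_2},\frac{\omega_3}{p_3}\bigr)$ be given by the star-shaped graph with central weight $-b_0$. Its legs are the Hirzebruch--Jung continued fractions of $p_i/\omega_i$, where $0<\omega_i<p_i$ are coprime. We put
\begin{equation*}
P=\operatorname{lcm}(p_1,p_2,p_3),\qquad c_i=\frac{P\omega_i}{p_i},\qquad N=Pb_0-c_1-c_2-c_3,\qquad m=PN .
\end{equation*}
The graph is negative definite exactly when $N>0$, which we assume.

In this section, as in the Modularity Conjecture, only the three end vertices carry colors. The conjecture~\cite[Conjecture~4]{CCKPS} identifies series which differ by a constant factor, a power of $q$ and a polynomial. It therefore implies the following statement.

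\begin{quote}
(MC) \ There are $m'$ and $K$ such that $1$ and the blocks span over $\mathcal R$ the same space as $1$ and the $\widetilde\theta[f]$, where $f$ runs either over $\Theta^{m'+K}$ or over $\Theta^{m'+K,\mathrm{irr}}$.
\end{quote}

\subsection{Closure under the modular group}

Call $r\in\Z/2m$ and $\sigma=(\sigma_i)\in\prod_i\Z/p_i$ \emph{admissible} if $r\equiv\sum_ic_i\sigma_i\bmod P$. For an admissible pair, and functions $\varphi_i$ on $\Z/p_i$ with $\varphi_i(\sigma_i-t)=-\varphi_i(t)$, put
\begin{equation}\label{gen}
f_{r,\sigma,\varphi}=\sum_{t\bmod P}\varphi_1(t)\,\varphi_2(t)\,\varphi_3(t)\,\delta_{r+2Nt}\ \in\Theta_m .
\end{equation}
Let $\mathcal U(Y)$ be the span of the odd parts of these functions.

\begin{theorem}\label{thm:weil}
Up to a constant factor, a power of $q$ and finitely many terms, each block of $Y$ equals $\widetilde\theta[f]$ with $f\in\mathcal U(Y)$, and the functions $f$ which arise span $\mathcal U(Y)$. The space $\mathcal U(Y)$ is a subrepresentation of $\Theta_m$.
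\end{theorem}

\begin{proof}
A vector $n$ contributes to~\eqref{block} only if it vanishes at the bivalent vertices, has an odd entry $n_0$ at the center, and has entries $k_i=\pm(\nu_i+1)$ at the ends. Its weight is a fixed multiple of $\sgn(n_0)\prod_i\sgn(k_i)$. Eliminating the legs, we have
\begin{equation*}
\tfrac14n\cdot B^{-1}n=\frac{r^2}{4m}+\text{const},\qquad r=P\Bigl(n_0+\sum_i\frac{k_i}{p_i}\Bigr),
\end{equation*}
where the constant depends only on $\nu$.

The vectors $x\in\Z^V$ for which $Bx$ vanishes at the bivalent vertices are freely parametrized by their value $t$ at the center and their values $s_i$ at its neighbors. Adding $2Bx$ changes $k_i$ by $2(p_is_i-\omega_it)$ and $r$ by $2Nt$. Replacing $\sgn(n_0)$ by $\sgn(r)$ alters finitely many terms.

Fix a vector $(n_0,k)$ of the class $b$ with $n_0$ odd and with zero entries at the bivalent vertices; if there is none, the block vanishes. We obtain $\widetilde\theta[f]$, where $f$ is given by~\eqref{gen} with
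\begin{equation*}
\varphi_i(t)=\psi_i(k_i-2\omega_it),\qquad \psi_i=\delta_{\nu_i+1}-\delta_{-\nu_i-1}\ \text{ on }\Z/2p_i,\qquad \omega_i\sigma_i\equiv k_i\bmod p_i .
\end{equation*}
The pair $(r,\sigma)$ is admissible. Conversely every admissible pair arises, because changing $k_1$ by $p_1$ adjusts the parity of $n_0$. As $\nu_i$ varies, the $\varphi_i$ span all functions which are odd under $t\mapsto\sigma_i-t$. This proves the first sentence.

We show that the span of the functions~\eqref{gen} is stable. Since $N\equiv-\sum_i c_i\bmod P$, we have
\begin{equation*}
\frac{(r+2Nt)^2}{4m}\equiv\frac{r^2}{4m}+\sum_i\frac{\omega_i\,t(\sigma_i-t)}{p_i}\mod1 .
\end{equation*}
So $T$ multiplies each $\varphi_i$ by a function which is even under $t\mapsto\sigma_i-t$.

For $S$, expand $\varphi_i(t)=\sum_{y\bmod p_i}\widehat\varphi_i(y)\,\e(-\omega_iyt/p_i)$. The oddness of $\varphi_i$ becomes
\begin{equation}\label{oddhat}
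\widehat\varphi_i(-y)=-\e(-\omega_i\sigma_iy/p_i)\,\widehat\varphi_i(y).
\end{equation}
The Fourier transform of~\eqref{gen}, with kernel $\e(rr'/2m)$, is a multiple of
\begin{equation*}
\sum_{(r',\sigma')\text{ admissible}}\e(rr'/2m)\prod_i\widehat\varphi_i(\sigma_i')\ \delta_{r'} .
\end{equation*}
The group $\Z/P$ acts freely on admissible pairs by $(r',\sigma_i')\mapsto(r'+2Nt,\sigma_i'-2t)$. The orbit of $(r',\sigma')$ contributes $\e(rr'/2m)\,f_{r',\sigma',\varphi'}$, where
\begin{equation*}
\varphi_i'(t)=\e(\omega_i\sigma_it/p_i)\,\widehat\varphi_i(\sigma_i'-2t).
\end{equation*}
By~\eqref{oddhat} we have $\varphi_i'(\sigma_i'-t)=-\varphi_i'(t)$. So the span is stable under $S$ and $T$, and hence so is its odd part.
\end{proof}

\begin{coro}\label{cor:MC}
Suppose $\mathcal U(Y)\neq0$. If {\rm(MC)} holds, then $\mathcal U(Y)$ has the same summands~\eqref{Sk} as $\Theta^{m'+K}$ or as $\Theta^{m'+K,\mathrm{irr}}$.
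\end{coro}

\begin{proof}
Let $\mathcal U'\subset\Theta_{m'}$ be the space in (MC), and let $0\ne f\in\mathcal U(Y)$. There is a relation
\begin{equation*}
R\,\widetilde\theta[f]=R_0+\sum_iR_i\,\widetilde\theta[f_i'],\qquad f_i'\in\mathcal U',
\end{equation*}
with polynomials $R\neq0$, $R_0$, $R_i$ in a root of $q$.

Suppose that $m'/m$ is not a rational square. Then there are arbitrarily large $r$ with $f(r)\neq0$ such that $r\sqrt{m'/m}$ has distance at least $1/4$ from $\Z$. The distance from $r^2/4m$ to all other exponents of these false theta functions then tends to infinity. Comparing terms near $r^2/4m$ gives $R=0$, a contradiction.

So both spaces embed in a common $\Theta_{m''}$. The same comparison now gives $Rf(r)=\sum_iR_if_i'(r)$ for large $r$, hence for all $r$. Taking a nonzero coefficient of $R$, we get $f\in\mathcal U'$. The reverse inclusion follows in the same way.
\end{proof}

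\subsection{Irreducible constituents}

Fix a summand $[m/d^2,\alpha]$ with $\sum_\ell\alpha_\ell=1$. For a prime $\ell$, let $\ell^j$, $\ell^{e_i}$, $\ell^e$ and $m_\ell$ be the $\ell$-parts of $d$, $p_i$, $P$ and $2m$. On $\Z/m_\ell$ define
\begin{equation*}
g_\ell(r)=\mathbf 1[r\equiv\ell^j]+(-1)^{\alpha_\ell}\,\mathbf 1[r\equiv-\ell^j],
\end{equation*}
where the congruences are taken modulo $m_\ell/\ell^j$.

For $\ell\mid P$ let $\mathcal X_\ell$ be the set of $\epsilon\in\mathbb F_2^3$ with the following property. There are $r\in\Z/m_\ell$ and $\sigma_i\in\Z/\ell^{e_i}$ with $r\equiv\sum_i c_i\sigma_i\bmod\ell^e$, and functions $\varphi_i$ on $\Z/\ell^{e_i}$ with $\varphi_i(\sigma_i-t)=(-1)^{\epsilon_i}\varphi_i(t)$, such that
\begin{equation}\label{local}
\sum_{t\bmod\ell^e}\varphi_1(t)\,\varphi_2(t)\,\varphi_3(t)\,g_\ell(r+2Nt)\neq0 .
\end{equation}
This is a finite condition, because it suffices to test $\varphi_i=\delta_{t_i}\pm\delta_{\sigma_i-t_i}$. By translating $t$ we may always assume $g_\ell(r)\neq0$.

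\begin{theorem}\label{thm:rule}
The summand $[m/d^2,\alpha]$ lies in $\mathcal U(Y)$ if and only if $(1,1,1)\in\sum_{\ell\mid P}\mathcal X_\ell$.
\end{theorem}

\begin{proof}
The function $g=\prod_{\ell\mid2m}g_\ell$ is nonzero and has the signs $\alpha$. It comes from a function on $\Z/(2m/d^2)$ which is supported on units and hence is new. Thus $g\in[m/d^2,\alpha]$.

By Theorem~\ref{thm:weil} and~\eqref{Sk}, this summand is either contained in $\mathcal U(Y)$ or orthogonal to it. Since $g$ is odd, the first case occurs exactly when $g$ pairs nontrivially with some function~\eqref{gen}.

By the Chinese remainder theorem, the functions on $\Z/p_i$ which are odd under $t\mapsto\sigma_i-t$ are spanned by products of local functions whose parities add up to $1$. Admissibility is a condition at each prime separately. For such products the pairing is the product of the sums~\eqref{local} for $\ell\mid P$ and of the values $g_\ell(r)$ for $\ell\nmid P$. The latter can be made nonzero.
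\end{proof}

The local sets have a closed form, except in some cases where $2$ or $3$ divides two of the $p_i$.

\begin{prop}\label{prop:local}
For $\ell\mid P$, order the indices so that $e_1\le e_2\le e_3=e$. Let $\mathcal F$ be the space of $\epsilon\in\mathbb F_2^3$ with $\epsilon_i=0$ whenever $e_i=0$.
\begin{itemize}
\item[(a)] If $e_2<e$ and $j\ge e_2$, then $\mathcal X_\ell=\{\epsilon\in\mathcal F:\epsilon_3=\alpha_\ell\}$.
\item[(b)] If $e_1=0$ and $e_2=e\le j$, then $\mathcal X_\ell=\{(0,0,0),(0,1,1)\}$.
\item[(c)] In all other cases $\mathcal X_\ell=\mathcal F$, provided that $\ell$ is odd and $(\ell^{e_2},\ell^{e_3})\ne(3,3)$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly $\mathcal X_\ell\subset\mathcal F$. If $e_i>0$ then $c_i$ has valuation $e-e_i$, and otherwise $\ell^e\mid c_i$. In particular $c_3$ is a unit, so $r,\sigma_1,\sigma_2$ are free and determine $\sigma_3$. We write $G(t)=g_\ell(r+2Nt)$ and assume $G(0)\neq0$.

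(a) Here $N\equiv-c_3\bmod\ell^{e-e_2}$ is a unit, so $2j\le e$. Then $G$ is supported on multiples of $\ell^j$, where $\varphi_1$ and $\varphi_2$ are constant. Since $r+N\sigma_3\equiv0\bmod\ell^{e-e_2}$ and $e-e_2\ge e-j$, we have
\begin{equation*}
G(\sigma_3-t)=g_\ell(-r-2Nt)=(-1)^{\alpha_\ell}G(t).
\end{equation*}
The sum~\eqref{local} equals $\varphi_1(0)\varphi_2(0)\sum_t\varphi_3(t)G(t)$, so it vanishes unless $\epsilon_3=\alpha_\ell$. In that case we take $\varphi_3=G$. For $i\le2$ with $e_i>0$, the choice $\sigma_i\neq0$ allows $\varphi_i(0)\ne0$ with either parity.

(b) From $\ell^{2j}\mid PN$ and $j\ge e$ we get $\ell^e\mid N$. Also $2N$ is a multiple of the period $m_\ell/\ell^j$ of $g_\ell$, so $G$ is constant. As $r\equiv0$ and $c_2+c_3\equiv0\bmod\ell^e$, we have $\sigma_2=\sigma_3$. The sum is a multiple of $\sum_t\varphi_2(t)\varphi_3(t)$, which can be nonzero exactly when $\epsilon_2=\epsilon_3$.

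(c) Here $e_2>0$. Take $r=\ell^j$. It suffices to find $\sigma$ such that $0,\sigma_2,\sigma_3$ are distinct modulo $\ell^{e_2}$, and $\sigma_1\neq0$ if $e_1>0$. Indeed, take $\varphi_i=\delta_0+(-1)^{\epsilon_i}\delta_{\sigma_i}$ when $e_i>0$, and $\varphi_i=1$ otherwise. Then only $t=0$ contributes to~\eqref{local}.

Suppose $e_2<e$, so that $j<e_2$. Take $\sigma_1=\ell^{e_1-1}$ if $e_1>0$, and $\sigma_2=\pm\ell^j$. Modulo $\ell^{j+1}$ we have
\begin{equation*}
c_3\sigma_3\equiv\ell^j,\qquad c_3(\sigma_3-\sigma_2)\equiv\ell^j(1\mp c_3).
\end{equation*}
Since $\ell$ is odd, one of the two signs works.

Suppose $e_2=e$, so that $e_1>0$ or $j<e$. We can arrange that $r'=r-c_1\sigma_1$ is nonzero modulo $\ell^e$, with $\sigma_1\ne0$ if $e_1>0$. The forbidden values of $\sigma_2$ are $0$, $r'/c_2$, and the at most $\ell^{e-1}$ solutions of $(c_2+c_3)\sigma_2\equiv r'$. Finally $2+\ell^{e-1}<\ell^e$, because $\ell$ is odd and $\ell^e\ne3$.
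\end{proof}

\subsection{Pairwise coprime fibers}

\begin{coro}\label{cor:coprime}
If the $p_i$ are pairwise coprime, then $\mathcal U(Y)=\Theta^{m+K}$, where $K$ is generated by $p_1p_2$, $p_2p_3$ and $N$. So the Modularity Conjecture holds for $Y$.
\end{coro}

\begin{proof}
Here $N$ is prime to $P$, and case~(a) applies to every $\ell\mid P$. Theorem~\ref{thm:rule} then says that $\mathcal U(Y)$ consists of the odd functions on which each $a_{p_i}$ acts by $-1$. Since $a_{p_1}a_{p_2}a_{p_3}a_N=-1$, this space is $\Theta^{m+K}$.
\end{proof}

The case $N=1$ is the theorem of Ref.~\cite{CCKPS} on Brieskorn spheres.

\subsection{Fibers of orders $(2,3,4)$}

These manifolds are spherical. Their fundamental group is the product of the binary octahedral group with $\Z/N$, and every $N$ prime to $6$ occurs. We have $m=12N$.

\begin{prop}\label{prop:oct}
The space $\mathcal U(Y)$ is the sum of the $[12N/d^2,\alpha]$ with $d^2\mid N$, $\alpha_2=0$, $\alpha_3=1$ and $\sum_\ell\alpha_\ell=1$.
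\end{prop}

\begin{proof}
Order the fibers as $(3,2,4)$. By case~(a) we have $\mathcal X_3=\{(\alpha_3,0,0)\}$. So we need $\alpha_3=1$ and $(0,1,1)\in\mathcal X_2$.

Let $\ell=2$. If $j=1$, then $\alpha_2=0$ and case~(a) excludes $(0,1,1)$. Let $j=0$. A nonzero odd $\varphi_2$ requires $\sigma_2=1$ and is a multiple of $(-1)^t$. Since $r$ is odd and $c_2$ is even, $\sigma_3$ is odd. Hence
\begin{equation*}
r+N\sigma_3\equiv c_2(\sigma_2-\sigma_3)\equiv0\mod4 .
\end{equation*}
So the nonzero function $\varphi_2(t)\,g_2(r+2Nt)$ has parity $\alpha_2+1$ under $t\mapsto\sigma_3-t$. It pairs nontrivially with an odd $\varphi_3$ exactly when $\alpha_2=0$.
\end{proof}

\begin{coro}\label{cor:false}
If $N$ is not square-free, then {\rm(MC)} fails for $Y$. In particular the Modularity Conjecture is false.
\end{coro}

\begin{proof}
Let $\alpha$ be supported on the prime $3$, and let $d>1$ satisfy $d^2\mid N$. Then $\mathcal U(Y)$ contains $[12N,\alpha]$ and $[12N/d^2,\alpha]$. Two levels occur, so it is not of the form $\Theta^{m'+K,\mathrm{irr}}$.

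If it were $\Theta^{m'+K}$, then~\eqref{full} would force $m'$ to be the highest level $12N$. By~\eqref{full} again, $[3N,\alpha]$ would occur. This contradicts Proposition~\ref{prop:oct}, and Corollary~\ref{cor:MC} completes the proof.
\end{proof}

The $E_7$ graph with central weight $-b_0$ has $N=12b_0-23$, so $b_0=4$ gives $N=25$. In this case $\mathcal U(Y)$ has dimension $39$. It lies strictly between $\Theta^{300+K,\mathrm{irr}}$ and $\Theta^{300+K}$ for $K=\{1,4,25,100\}$, whose dimensions are $36$ and $65$.

\subsection{Fibers of orders $(2,3,27)$}

One might try to repair the conjecture by allowing whole levels to be removed from $\Theta^{m+K}$. The manifold $Y=M\bigl(1;\frac12,\frac13,\frac2{27}\bigr)$ shows that this is not enough. It has $N=5$ and $m=270$.

\begin{prop}
Writing $\alpha=(\alpha_2,\alpha_3,\alpha_5)$, we have
\begin{equation*}
\mathcal U(Y)=[270,(1,0,0)]\oplus[270,(1,1,1)]\oplus[30,(1,1,1)].
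\end{equation*}
\end{prop}

\begin{proof}
By case~(a) we have $\mathcal X_2=\{(\alpha_2,0,0)\}$. So $\alpha_2=1$, and oddness gives $\alpha_3=\alpha_5$. For $\ell=3$ we have $(e_1,e_2,e_3)=(0,1,3)$. If $j=0$, case~(c) imposes no condition. If $j=1$, case~(a) requires $\alpha_3=1$.
\end{proof}

The level $30$ is present but $[30,(1,0,0)]$ is not, whereas~\eqref{full} would require it.

\section{Conclusions and Discussions}\label{sec:end}

We have shown that the Wilson lines along a plumbing link generate a system of false theta functions which is closed under the full modular group. A set of nodes contributes the series with one sign function at each of its nodes. The only constraints on these series are the parity conditions attached to these nodes and to the components of the remaining graph.

For three singular fibers, the correct form of the Modularity Conjecture on the negative side is given by Theorems~\ref{thm:weil} and~\ref{thm:rule}. The span is always a subrepresentation of $\Theta_{PN}$, but the levels which occur can depend on the signs $\alpha$. Table~\ref{tab} collects the cases computed above.

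\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c|c}
$Y$ & $m$ & $\mathcal U(Y)$ & (MC)\\
\hline\hline
$p_i$ pairwise coprime & $p_1p_2p_3N$ & $\Theta^{m+\langle p_1p_2,\,p_2p_3,\,N\rangle}$ & holds\\
$M(2;\frac12,\frac23,\frac34)$ & $12$ & $[12,(0,1,0)]$ & holds\\
$M(4;\frac12,\frac23,\frac34)$ & $300$ & $[300,(0,1,0)]\oplus[12,(0,1,0)]$ & fails\\
$M(1;\frac12,\frac13,\frac2{27})$ & $270$ & $[270,(1,0,0)]\oplus[270,(1,1,1)]\oplus[30,(1,1,1)]$ & fails
\end{tabular}
\medskip
\caption{Representations spanned by the blocks, with $\alpha=(\alpha_2,\alpha_3,\alpha_5)$.}\label{tab}
\end{table}

Theorem~\ref{thm:main} does not prove Park's conjecture~\cite{P} in full. We treat defects along the plumbing link and not along arbitrary links. The entries of the top rows of $\bP$ span $\mathcal Z(\Gamma)$, but we do not claim that they are independent. We also construct $\bP$ only on the upper half plane, although its cocycle is defined on the cut planes.

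Nor do we address the half of the Modularity Conjecture which concerns the opposite orientation, where mock modular forms are expected. Theorem~\ref{thm:rule} suggests that the representation to look for there is the dual of $\mathcal U(Y)$.

\end{document}
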